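# Mess's theorem in higher signature, for all constant curvatures and without completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Troubat classified the maximal globally hyperbolic time-convex manifolds of signature $(p,q)$ and curvature $-1$ that have a complete Cauchy surface. We extend the classification to every constant curvature and to arbitrary smooth spacelike Cauchy surfaces, and we replace time-convexity by a necessary and sufficient condition for embedding. In curvature $-1$ we show that no Cauchy surface need be assumed: one complete immersed spacelike $p$-manifold suffices. We also answer a question of Troubat by exhibiting a globally hyperbolic manifold with no Cauchy surface.

## 1. Introduction

Throughout, $p,q\ge2$, manifolds are connected, and $M$ has signature $(p,q)$ and constant curvature $\kappa\in\{-1,0,1\}$. The model space $X$ is $\mathbb R^{p,q}$ if $\kappa=0$. Otherwise it is the quadric $\{Q=\kappa\}$ in $\mathbb R^{p+1,q}$ (for $\kappa=1$) or in $\mathbb R^{p,q+1}$ (for $\kappa=-1$), where $Q(v)=\langle v,v\rangle$. We write $\mathrm{dev}:\widetilde M\to X$ for the developing map, and
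$$\delta(z,w)=-\tfrac12Q(z-w)\qquad(z,w\in X).$$
A nonzero vector is timelike, causal or spacelike if $Q<0$, $Q\le0$ or $Q>0$, respectively.

### Definitions

The following notions are from [T].

- A continuous map $f:N\to M$ from a $q$-manifold is *causal* if every point has a neighbourhood on which $f$ is injective and $\delta(f(a),f(b))\ge0$ in a chart. Equivalently, in conformally flat coordinates, $f$ locally parametrizes the graph of a $1$-Lipschitz map from an open subset of $\mathbb R^q$ to $\mathbb R^p$.
- The map $f$ is *inextendible* if a path $[0,1)\to N$ converges whenever its image under $f$ does.
- A *Cauchy surface* is a subset whose preimage under every inextendible causal map is one point. It is *spacelike* if it is a smooth spacelike $p$-submanifold, and *complete* if in addition its induced metric is complete.
- A *causal sphere* is a set $\Sigma=f(\Sigma_0)$, where $f:N\to M$ is inextendible and causal, and $\Sigma_0\subset N$ is a topological $(q-1)$-sphere on which $f$ is injective. A *filling* of $\Sigma$ is a continuous map from the closed $q$-ball to $M$ that is causal on the interior and maps the boundary homeomorphically onto $\Sigma$.
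- $M$ is *globally hyperbolic* if the following two conditions hold.
  - **(GH1)** All inextendible causal maps have homeomorphic domains.
  - **(GH2)** Every sequence of fillings of a causal sphere has a subsequence that, after reparametrization, converges uniformly to a filling.
- $M$ is *time-convex* if, for every inextendible totally geodesic timelike immersion $N^q\to M$, any two points of $N$ are joined by a unique geodesic of $N$.

For $\kappa=-1$, an *achronal sphere* $\Lambda$ is the set of null rays spanned by the vectors $(e,h(e))$, where $h:\mathbb S^{p-1}\to\mathbb S^q$ is $1$-Lipschitz. Put
$$\Omega(\Lambda)=\{z\in X:\langle z,n\rangle<0\text{ for all }n\in\Lambda\}.$$
A discrete faithful representation of a torsion-free group is *GH-regular* if it preserves an achronal sphere $\Lambda$ with $\Omega(\Lambda)\ne\emptyset$. We do not impose the orientability and finite generation conventions of [T].

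### Previous results

In Lorentzian signature, maximal developments exist and are unique [CG]. In constant curvature they were described by Mess [Me], Scannell [Sc], Barbot [Ba] and Bonsante [Bo]. For $q\ge2$, the best result I know of is the following.

**Theorem (Troubat [T, Theorem 0.4]).** *Let $\kappa=-1$. The maximal globally hyperbolic time-convex manifolds with a complete Cauchy surface are exactly the quotients $\Omega(\Lambda)/\rho$ with $\rho$ GH-regular.*

Troubat shows by an example that time-convexity cannot simply be omitted [T, §4.4]. He also asks whether there is a globally hyperbolic manifold with no Cauchy surface [T, §3.5].

### New results

A *datum* $(S,\iota,\Gamma,\rho)$ consists of a simply connected $p$-manifold $S$, a free and properly discontinuous smooth action of a group $\Gamma$ on $S$, a homomorphism $\rho:\Gamma\to\mathrm{Isom}(X)$, and a $\rho$-equivariant spacelike immersion $\iota:S\to X$. We do not assume that $S$ is complete, that $\iota$ is injective, or that $\rho$ is discrete.

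**Theorem A.** *Let $\kappa\in\{-1,0,1\}$. Each datum determines a simply connected manifold $D\supset S$ with a free and properly discontinuous action of $\Gamma$, and an equivariant local isometry $D\to X$ extending $\iota$, such that the following hold.*

1. *$D/\Gamma$ is globally hyperbolic and time-convex, and $S/\Gamma$ is a Cauchy surface in it.*
2. *Let $M$ be any manifold of curvature $\kappa$ with a spacelike Cauchy surface $S_0$. The preimage of $S_0$ in $\widetilde M$, with the developing map and the holonomy, is a datum. The identity of $S_0$ extends to a canonical local isometry $\Phi:M\to D/\Gamma$, which is an isomorphism on $\pi_1$. The map $\Phi$ is injective if and only if $\mathrm{dev}$ is injective on every timelike leaf of $\widetilde M$ (see §2). This condition holds if $M$ is time-convex.*
3. *Every isometric embedding of $D/\Gamma$ into a manifold of the same signature and constant curvature that sends $S/\Gamma$ to a Cauchy surface is onto.*

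*Hence the maximal globally hyperbolic time-convex manifolds with a marked spacelike Cauchy surface are exactly the quotients $D/\Gamma$.*

If $S$ is complete, then $D=\Omega(\Lambda)$ for $\kappa=-1$, and $D$ is the interior of an intersection of null half-spaces for $\kappa=0$ (Proposition 10). Troubat's theorem corresponds to the first case.

**Theorem B.** *Let $\kappa=-1$ and, as in [T], $p\ge q\ge2$. Suppose that $M$ is time-convex and satisfies (GH2). Let $j:S_0\to M$ be a spacelike immersion of a $p$-manifold whose induced metric is complete. Then:*

- *the holonomy $\rho$ of $M$ is GH-regular, and $M$ embeds isometrically in $\Omega(\Lambda)/\rho$;*
- *the lifts of $S_0$ are Cauchy surfaces of $\widetilde M$.*

*The manifolds $\Omega(\Lambda)/\rho$ are exactly the maximal elements of this class with respect to isometric embeddings.*

Thus both the Cauchy property and (GH1) can be removed from Troubat's hypotheses. A Lorentzian relative is the criterion of [BILY] for a compact spacelike hypersurface to be Cauchy. Theorem B is not a formal consequence of global hyperbolicity, because of the next result.

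**Theorem C.** *For all $p,q\ge2$ there is an open convex cone in $\mathbb R^{p,q}$ that is globally hyperbolic and time-convex but has no Cauchy surface.*

We build $D$ from shadows of points on $S$. Shadows were used in Lorentzian conformal geometry by Rossi Salvemini [RS] and Smaï [Sm]. We control causal maps by a variant of Geroch's volume function [Ge]. No theorem of [T] is used. Besides standard topology, we use Brown's theorem that an increasing union of open $q$-cells is an open $q$-cell [Br], and in §6 the main theorem of [SST].

## 2. Local geometry

For $z,w\in X$ put
$$\lambda_z(w)=1+\tfrac\kappa2\delta(z,w),\qquad \nu_z(w)=w-z-\kappa\delta(z,w)z\in T_zX,\qquad u_z=\nu_z/\lambda_z .$$
The vector $\nu_z(w)$ is the gradient of $\delta(\cdot,w)$ at $z$. Direct computation gives
$$\langle\nu_z(w),\nu_z(w')\rangle=\delta(w,w')-\delta(z,w)\lambda_z(w')-\delta(z,w')\lambda_z(w),\tag{1}$$
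$$-\tfrac12Q\big(u_z(w)-u_z(w')\big)=\frac{\delta(w,w')}{\lambda_z(w)\lambda_z(w')}.\tag{2}$$
The map $u_z$ is stereographic projection. It is a conformal diffeomorphism from $\{\lambda_z>0\}$ onto a star-shaped open subset of $T_zX$, and it sends geodesics through $z$ to lines.

Call $z,z'$ *joined* if $\delta(z,z')\ge0$ and $\lambda_z(z')>0$. The second condition follows from the first unless $\kappa=-1$, where it means $\delta<2$. Joined points bound a causal geodesic segment $[z,z']=u_z^{-1}([0,u_z(z')])$. Its points have the form $w=\alpha z+\beta z'$ with $\alpha,\beta\ge0$, and
$$\delta(w,\cdot)=\alpha\,\delta(z,\cdot)+\beta\,\delta(z',\cdot)-\frac{2\alpha\beta}{1+\alpha+\beta}\,\delta(z,z').\tag{3}$$
A null segment, meaning one with $\delta(z,z')=0$, is an affine segment, and every function $\delta(\cdot,s)$ is affine on it.

**The product model.** Write $z=(z_+,z_-)$ for the positive and negative coordinates. For $\kappa=-1,0,1$ respectively, consider
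$$\big((z_+,1),z_-\big),\qquad\Big(\big(z_+,\tfrac{1-Q(z)}2\big),\big(z_-,\tfrac{1+Q(z)}2\big)\Big),\qquad\big(z_+,(z_-,1)\big).$$
The two components have equal length. Normalizing them gives the standard conformal embedding $(x,y):X\to\mathbb S^p\times\mathbb S^q$. Since $\delta(z,z')$ is a positive multiple of $x\cdot x'-y\cdot y'$, it has the sign of $d(y,y')-d(x,x')$. A null segment becomes a pair of geodesic arcs of equal speed and of length less than $\pi$.

Functions on $X$ are pulled back by developing maps without change of notation.

**Lemma 1.** *Let $f:N\to M$ be causal and $a\in N$. Let $F$ be a $C^1$ map to $\mathbb R^q$, defined near $f(a)$, such that $\ker dF_{f(a)}$ is spacelike.*

(a) *Two points near $f(a)$ with $\delta\ge0$ and the same value of $F$ coincide. The map $F\circ f$ is a chart of $N$ near $a$.*

(b) *Suppose $F(f(a))=0$ and $F=F_{\tau_0}$ belongs to a $C^1$ family $F_\tau$. For $\tau$ near $\tau_0$, the equation $F_\tau(f(b))=0$ has a unique solution $b$ near $a$, and $f(b)$ is Lipschitz in $\tau$.*

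(c) *A $C^1$ function with timelike gradient at $f(a)$ is the first component of such an $F$. In particular, its pullback to $N$ has no local extremum at $a$.*

*Proof.* Work in a chart $u_z$. By (2), the condition $\delta(m,m')\ge0$ means that $m-m'$ is causal. The closed causal cone meets $\ker dF$ only in $0$. So $|F(m)-F(m')|\ge c|m-m'|$ for such pairs near $f(a)$, with $c>0$. Invariance of domain gives (a). Applied to $(\tau,b)\mapsto(\tau,F_\tau(f(b)))$, it gives (b). For (c), complete the gradient to a basis of a timelike $q$-plane. ∎

In particular $y\circ f$ is a local homeomorphism, and $x\circ f$ is locally a $1$-Lipschitz function of it.

**Planes and leaves.** Let $\Pi\subset T_zX$ be a causal $q$-plane. Define $P(z,\Pi)=z+\Pi$ if $\kappa=0$. Otherwise let $P(z,\Pi)$ be the component of $X\cap(\mathbb Rz\oplus\Pi)$ containing $z$. Such a *plane* $P$ is totally geodesic, $\delta\ge0$ on $P\times P$, and $\nu_z(P)\subset\Pi$.

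A *leaf* is a component of $\mathrm{dev}^{-1}(P)$. It is a closed submanifold, so its inclusion is inextendible and causal. The plane and its leaves are *timelike* if $\Pi$ is.

Inextendibility is preserved by composing with covering maps on either side, and by lifting through them. We will use the following fact.

**(L)** *If $M$ is time-convex, then $\mathrm{dev}$ maps each timelike leaf of $\widetilde M$ injectively onto a convex subset of its plane. If $\kappa=-1$, this subset contains no antipodal pair.*

Indeed, any two points of the leaf are joined by a unique geodesic. If $\kappa\ge0$, the plane is Euclidean or hyperbolic up to sign, and the claim follows by developing this geodesic. If $\kappa=-1$, the plane is a unit sphere. The leaf then contains no geodesic of length $\pi$, because nearby geodesics with the same origin and length would have the same endpoint. So the same argument applies.

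## 3. Construction of $D$

Fix a datum. In formulas we write $s$ for $\iota(s)$. The *shadow* of $z\in X$ is
$$\mathrm{Sh}(z)=\{s\in S:\delta(z,s)\ge0\}.$$
Since $\iota$ is spacelike, $\delta(s,s')<0$ for all distinct $s,s'$ with $(s,s')$ near the diagonal of $S\times S$.

**Lemma 2.** *Let $s\in\mathrm{Sh}(z)$.*

(a) *If $\iota(s)=z$, then $s$ is isolated in $\mathrm{Sh}(z)$. If $\iota(s)\ne z$ and $\delta(z,s)=0$, then $s$ is a regular point of $\delta(z,\cdot)$ on $S$. Hence each component of $\mathrm{Sh}(z)$ is open in $\mathrm{Sh}(z)$. It is either a point mapped to $z$, or the closure of its subset $\{\delta(z,\cdot)>0\}$.*

(b) *The point $s$ has arbitrarily small neighbourhoods $V$ such that $V\cap\mathrm{Sh}(z')$ is nonempty and connected for all $z'$ close enough to $z$.*

(c) *Suppose $z_n\to z$, and $s_n,s_n'\in\mathrm{Sh}(z_n)$ converge to points of one component of $\mathrm{Sh}(z)$. Then $s_n$ and $s'_n$ lie in one component of $\mathrm{Sh}(z_n)$ for large $n$.*

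*Proof.* (a) In the first case, $s$ is a nondegenerate maximum of $\delta(z,\cdot)$ with value $0$. In the second, the gradient of $\delta(z,\cdot)$ in $X$ is the nonzero null vector $z-s$. It cannot be normal to $S$, because the normal space is negative definite.

(b) This is clear if $\delta(z,s)>0$ or if $s$ is a regular point. Suppose $\iota(s)=z$. Then $\delta(z',\cdot)$ is strictly concave on a small coordinate ball, so $\mathrm{Sh}(z')$ meets the ball in a convex set. This set is nonempty, because $z'$ lies on a short normal geodesic from a point near $s$.

(c) Call two points of $\mathrm{Sh}(z)$ equivalent if the conclusion holds for all sequences converging to them. By (b), such sequences exist, this is an equivalence relation, and its classes are open. ∎

Let $E$ be the set of pairs $\xi=(z,K)$, where $z\in X$ and $K=K_\xi$ is a **compact** component of $\mathrm{Sh}(z)$. Put $\mathrm{dev}(\xi)=z$.

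Given $(z,K)\in E$, choose a compact neighbourhood $L$ of $K$ with $L\cap\mathrm{Sh}(z)=K$. We call $L$ *isolating*. For $z'$ near $z$, the set $L\cap\mathrm{Sh}(z')$ misses $\partial L$, and by Lemma 2 it is a single compact component of $\mathrm{Sh}(z')$. The local sections $z'\mapsto(z',L\cap\mathrm{Sh}(z'))$ define a topology on $E$ for which $\mathrm{dev}$ is a local homeomorphism.

This topology is Hausdorff, since distinct compact components have disjoint isolating neighbourhoods. By Lemma 2(b), $K_\xi$ depends continuously on $\xi$ in the Hausdorff topology. Moreover:

**(∗)** $(z_n,K_n)\to(z,K)$ in $E$ as soon as $z_n\to z$ and some points $s_n\in K_n$ converge to a point of $K$.

Identify $s\in S$ with $(\iota(s),\{s\})\in E$. **Define $D$ to be the component of $E$ containing $S$**, with the metric pulled back from $X$. It is second countable by the Poincaré–Volterra theorem.

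**Lemma 3.** *If $(z_n,K_n)\in D$, the $z_n$ converge in $X$, and all $K_n$ lie in a compact set $L$, then a subsequence converges in $D$.*

*Proof.* Let $z=\lim z_n$, and extract so that some $s_n\in K_n$ converge to a point $s$. Let $K$ be the component of $\mathrm{Sh}(z)$ containing $s$. By Lemma 2(b,c), every point of $K$ is a limit of points of $K_n$. So $K\subset L$ is compact, and (∗) applies. ∎

**Lemma 4.** *Let $(z,K)\in D$.*

(a) *$\lambda_z>0$ on $K$.*

(b) *Each causal $q$-plane $\Pi\subset T_zX$ contains $\nu_z(s)$ for exactly one $s\in K$. This $s$ is the unique point of $K$ mapped into $P(z,\Pi)$.*

(c) *$K$ is acausal, that is, $\delta(s,s')<0$ for distinct $s,s'\in K$.*

*Proof.* We prove (a) and (b) on all of $E$.

(a) Only $\kappa=-1$ needs proof. Let $s$ maximize $\delta(z,\cdot)$ on $K$. It is a local maximum on $S$, so $z$ and $s$ both lie in the negative definite subspace $(T_sS)^\perp\subset\mathbb R^{p,q+1}$. Hence $\delta(z,s)\le2$, with equality only if $z=-s$. In that case $\delta(z,\cdot)=2-\delta(s,\cdot)$ has a strict local minimum at $s$, a contradiction.

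(b) The causal $q$-planes are the graphs of the linear maps $\mathbb R^q\to\mathbb R^p$ of norm at most $1$. They form a compact convex set $\mathcal G$. Consider the compact set
$$I=\{(\Pi,s)\in\mathcal G\times K:u_z(s)\in\Pi\}.$$
The spacelike immersion $u_z\circ\iota$ is transverse to every causal plane, and $K$ is open in $\mathrm{Sh}(z)$. So $I\to\mathcal G$ is a local homeomorphism, hence a covering. The map $I\to K$ is onto with convex fibres, so $I$ is connected. The covering therefore has one sheet. Finally, if $\nu_z(s)\in\Pi$, then $[z,s]\subset P(z,\Pi)$.

(c) The property holds on $S$. It is open on $D$, by compactness and the negativity of $\delta$ near the diagonal. We show that it is closed.

At a limit point we have $\delta\le0$ on $K\times K$. Suppose $\delta(s,s')=0$ with $s\ne s'$. By (b), $\iota(s)\neq\iota(s')$, so $s$ is a regular point of $\delta(s',\cdot)$. Thus $s$ is not interior to $K$, and $\delta(z,s)=0$. Likewise $\delta(z,s')=0$. By (1), the vectors $\nu_z(s)$ and $\nu_z(s')$ span a totally isotropic subspace. Such a subspace lies in a causal $q$-plane, which contradicts (b). ∎

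**Lemma 5.**

(a) *If $\xi=(z,K)\in D$ and $s\in K$, then $[z,s]$ lifts to a path in $D$ from $\xi$ to $s$.*

(b) *Let $B\subset D$ be connected and contain $s_0\in S$. Suppose that $s_0\in K_\xi$ for all $\xi\in B$, and that $\delta\ge0$ on $B\times B$. Let $\xi=(z,K)$ and $\xi'=(z',K')$ lie in $B$, with $z,z'$ joined and $\delta(\cdot,s_0)\ge0$ on $[z,z']$. Then $[z,z']$ lifts to a path in $D$ from $\xi$ to $\xi'$.*

*Proof.* For (a), put $s_0=s$ and $(z',K')=(\iota(s),\{s\})$. In both cases it suffices to prove
$$\mathrm{Sh}(z)\cap K'\subset K,\qquad\mathrm{Sh}(z')\cap K\subset K'.\tag4$$
Indeed, (4) implies that $K\cup K'$ is open and closed in $\mathrm{Sh}(z)\cup\mathrm{Sh}(z')$. By (3), this last set contains $\mathrm{Sh}(w)$ for every $w\in[z,z']$. So the component of $s_0$ in $\mathrm{Sh}(w)$ is compact, and by (∗) these components give the lift.

In case (a), (4) follows from Lemma 4(c).

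In case (b), let $Y\subset B\times B$ be the set of pairs for which some $s\in\mathrm{Sh}(z)\cap K'$ is not in $K$. Using an isolating neighbourhood of $K$, we see that $Y$ is closed. It does not contain $(s_0,s_0)$. So it is enough to show that $Y$ is open.

Take such an $s$. Since $s\ne s_0$ and $K'$ is acausal, $\delta(s,s_0)<0$. Hence $\iota(s)\ne z,z'$. For the same reason, $\iota(s)\notin[z,z']$ if $\delta(z,z')=0$.

We claim that $\delta(z,\cdot)$ and $\delta(z',\cdot)$ are both positive at points $s_1$ arbitrarily near $s$. By Lemma 2(a), this can fail only if both functions vanish at $s$ and their differentials are negatively proportional. Then $n=z-s$ and $n'=z'-s$ are null, and $n+rn'$ is normal to $S$ for some $r>0$. But
$$Q(n+rn')=2r\,\delta(z,z')\ge0,$$
so $n+rn'=0$. This puts $\iota(s)$ on a null segment $[z,z']$, which was excluded. The claim follows.

Such a point $s_1$ lies in $K'\setminus K$, and it witnesses that all nearby pairs belong to $Y$. ∎

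For $s\in K_\xi$ and $t\in[0,1]$, let $c(\xi,s,t)$ be the point of the path in (a) lying over $u_z^{-1}(t\,u_z(s))$. Call an open set $U$ with $S\subset U\subset D$ *star-shaped* if it contains all these paths for $\xi\in U$.

Choose a continuous field of timelike $q$-planes on $X$. By Lemma 4(b), it gives a continuous retraction $r:D\to S$ with $r(\xi)\in K_\xi$. So $S$ is a closed submanifold of $D$. The homotopy $c(\xi,r(\xi),t)$ is a deformation retraction of any star-shaped set onto $S$. In particular $D$ is simply connected.

The group $\Gamma$ acts on $D$ by $\gamma(z,K)=(\rho(\gamma)z,\gamma K)$. This action is properly discontinuous because the action on $S$ is. It is also free. Indeed, if $\gamma$ fixes $(z,K)$, then it fixes some $\Pi\in\mathcal G$ by Brouwer's theorem. It then fixes the corresponding point of $K$, so $\gamma=1$.

## 4. Causal maps in $D$

**Proposition 6.** *Let $U\subset D$ be star-shaped, and let $f:N\to U$ be causal and inextendible in $U$. Then $f^{-1}(S)$ is a single point $a_0$. The point $s_0=f(a_0)$ lies in $K_{f(a)}$ for every $a\in N$, and $f:N\to U$ is proper.*

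*Proof.* For $a\in N$ write $f(a)=\xi=(z,K)$. For $0<t\le1$ we solve
$$f(b)=c(\xi,s,t)\tag5$$
for $(b,s)\in N\times S$.

*Step 1: local solvability.* By lifting nearby paths, $c$ extends smoothly to a neighbourhood of $\{s\in K_\xi,\ 0\le t\le1\}$. For $t>0$, the map $s\mapsto c(\xi,s,t)$ is a spacelike immersion, because $u_z$ is conformal. Apply Lemma 1(b) to local defining equations of these immersions. It shows that any solution of (5) with $s\in K$ continues uniquely and continuously to nearby $(a,t)$, with $f(b)$ and $s$ Lipschitz in $t$.

*Step 2: small $t$.* Fix a small open set $V\subset N$ that $f$ embeds in a chart, with $\delta\ge0$ on $f(V)\times f(V)$. For $a\in V$, the set $u_z(f(V))$ is the graph of a $1$-Lipschitz map $g$ with $g(0)=0$. Its domain contains a ball about $0$ whose radius is locally uniform in $a$.

Hence there is $t_0>0$, locally uniform in $a$, with the following property. For $t\le t_0$, the map $g_t=g(t\,\cdot)/t$ is defined near $u_z(K)_-$, and equation (5) for $(b,s)\in V\times K$ is the case $\theta=1$ of
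$$u_z(s)_+=\theta\,g_t\big(u_z(s)_-\big).$$
There is at most one solution in $K$, because $K$ is acausal. For $\theta=0$ there is one, by Lemma 4(b).

The set of $\theta\in[0,1]$ admitting a solution in $K$ is closed, by compactness. It is also open. Indeed, $u_z(S)$ is locally the graph of a map from $\mathbb R^p$ to $\mathbb R^q$ with Lipschitz constant less than $1$, so solutions persist by the contraction principle. They satisfy $Q(u_z(s))\le0$, and so remain in $K$.

Thus (5) has a unique solution $(b(t),s(t))\in V\times K$ for $t\le t_0$. Its local continuations from Step 1 have $b\in V$, and therefore again have $s\in K_{f(a)}$. So this solution is continuous in $(a,t)$. Also $b(t)\to a$ as $t\to0$.

*Step 3: continuation to $t=1$.* Fix $a$ and continue the solution by Step 1. Put $v(t)=u_z(f(b(t)))=t\,u_z(s(t))$. Almost everywhere, $v'$ is causal and $v'-v/t$ is tangent to $u_z(S)$. Therefore
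$$\big(Q(v)/t\big)'=Q(v')-Q(v'-v/t)\le0 .$$
So $Q(v)$ stays nonpositive, and $s(t)$ stays in $K$.

The tangent planes of $u_z(S)$ along $K$ form a compact family of spacelike planes. The Euclidean distance from the causal vector $v'$ to one of them is at most $|v/t|=|u_z(s)|$. Hence $|v'|\le C$, with $C$ locally uniform in $\xi$.

At the right end of an interval of existence, $v(t)$ therefore converges. Since $u_z$ is injective on the compact set $K$, the point $s(t)$ converges. So $f(b(t))$ converges in $U$, and $b(t)$ converges by inextendibility. Thus the solution exists up to $t=1$.

*Step 4: conclusion.* By Steps 1 and 2 and the compactness of $[t_0,1]$, the map $a\mapsto b(1)$ is continuous. It is a retraction of $N$ onto $f^{-1}(S)$, which is discrete by Lemma 1. Hence $f^{-1}(S)=\{a_0\}$, and $s_0=s(1)\in K_{f(a)}$.

Give $N$ the length metric induced by a complete Riemannian metric on $U$. By inextendibility, paths of finite length in $N$ converge. So $N$ is complete, and its closed balls are compact by the Hopf–Rinow theorem for length spaces. When $f(a)$ ranges over a compact set, the paths $b$ from $a$ to $a_0$ have bounded length by Step 3. So $f$ is proper. ∎

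For a continuous function $\chi\ge0$ on $S$, define
$$\varphi_\chi(z,K)=\int_K\delta(z,s)^2\chi(s)\,d\mathrm{vol}(s).$$
For compact $L\subset S$, let $\chi_L=\mathrm{dist}(\cdot,L)$. If $\xi\notin S$, Lemma 2(a) shows that $\varphi_{\chi_L}(\xi)=0$ if and only if $K_\xi\subset L$.

**Lemma 7.**

(a) *The function $\varphi_\chi$ is $C^1$ on $D$ and convex along null segments. If $\chi>0$, it vanishes exactly on $S$ and has timelike gradient elsewhere.*

(b) *For compact $L\subset S$ and $c\ge0$, the set $\{\xi\in D:K_\xi\subset L,\ \varphi_1(\xi)\le c\}$ is compact.*

*Proof.* (a) Locally, $\varphi_\chi$ is the integral of $\max(\delta(z,s),0)^2\chi(s)$ over a fixed isolating neighbourhood. This gives the regularity and the convexity. The gradient is $2\int_K\delta(z,s)\nu_z(s)\chi(s)\,d\mathrm{vol}$. By (1) and Lemma 4, $\langle\nu_z(s),\nu_z(s')\rangle<0$ for distinct $s,s'\in K$. So the gradient is timelike off $S$ when $\chi>0$.

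(b) The set is closed, so by Lemma 3 it suffices to bound $z$. Let $m$ be the maximum of $\delta(z,\cdot)$ on $K$, attained at $s$. Then $\nu_s(z)$ is normal to $S$, and $Q(\nu_s(z))=-m(2+\kappa m)$. Since $z=s+\nu_s(z)+\kappa ms$, we get $|z|\le C(1+m)$, with $C$ depending only on $L$.

Thus $\delta(z,\cdot)$ is $C'(1+m)$-Lipschitz near $L$. If $m\ge1$, it is at least $m/2$ on a ball of fixed radius about $s$. So $\varphi_1\ge c'm^2$ for a fixed $c'>0$. This bounds $m$, and hence $z$. ∎

**Proposition 8.** *Let $f:N\to D$ be inextendible and causal. Then $N$ is homeomorphic to $\mathbb R^q$, the map $\mathrm{dev}\circ f$ is injective, and $\delta\ge0$ on $f(N)\times f(N)$.*

*Proof.* Write $f(a)=(z_a,K_a)$. Fix a compact set $C\subset N$ containing $a_0$.

*Step 1: an exhaustion.* Let $L=\bigcup_{a\in C}K_a$, which is compact. Choose a compact neighbourhood $L'$ of $L$ and a number $c>\max_C\varphi_1\circ f$. The set
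$$\{\xi:\ s_0\in K_\xi\subset L',\ K_\xi\cap\partial L'\ne\emptyset,\ \varphi_1(\xi)\le c\}$$
is compact, and $\varphi_{\chi_L}>0$ on it. So $\varphi=\varphi_1+R\varphi_{\chi_L}$ exceeds $c$ on it for large $R$. For $t\le c$ put
$$N_t=\{a\in N:K_a\subset L',\ \varphi(f(a))\le t\}.$$
These sets are compact, by Lemma 7 and the properness of $f$. We have $N_0=\{a_0\}$, and $C\subset N_{t_1}$ for some $t_1<c$. On $N_c$ the set $K_a$ is interior to $L'$, so $N_c$ is open in $\{\varphi\circ f\le c\}$.

By Lemma 1(c), $\varphi\circ f$ is a local coordinate away from $a_0$. Hence, for $t>0$, every point of $N_t$ is a limit of points of $\bigcup_{t'<t}N_{t'}$. Also $N_t$ is connected, because the minimum of $\varphi\circ f$ on a component can only be attained at $a_0$.

*Step 2: $N$ is a cell.* For small $\eta>0$, the set $N_\eta$ lies in an open coordinate ball $V$ about $a_0$. Cover the compact set $Z=N_{t_1}\cap\{\varphi\circ f\ge\eta\}$ by finitely many charts, contained in $N_c\cap\{\varphi\circ f<c\}$, in which $\varphi\circ f$ is a coordinate.

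Pushing along that coordinate gives finitely many homeomorphisms $h_i$ of $N$, compactly supported in these charts. We choose them so that each $h_i$ strictly lowers $\varphi\circ f$ at every point it moves, and every point of $Z$ is moved by some $h_i$.

Their composite $h$ maps $N_{t_1}$ into itself and never raises $\varphi\circ f$. On $Z$ it lowers $\varphi\circ f$ by a uniform positive amount. So $h^n(N_{t_1})\subset V$ for large $n$, and $C$ lies in the open cell $h^{-n}(V)$. Since $C$ was arbitrary, $N$ is an increasing union of open cells. By [Br], $N\cong\mathbb R^q$.

*Step 3: good pairs.* Call $(a,b)\in N\times N$ *good* if either $\delta(z_a,z_b)>0$, or $\delta(z_a,z_b)=0$ and the possibly constant segment $[z_a,z_b]$ lifts to a path in $N$ from $a$ to $b$. It remains to show that all pairs in $N_{t_1}$ are good.

Good pairs form an open set. This is clear in the first case. In the second, $y\circ f$ maps the lifted segment injectively onto an arc of length less than $\pi$. So it maps some neighbourhood of the segment homeomorphically onto a convex subset of $\mathbb S^q$. On this subset, $x$ is a $1$-Lipschitz function of $y$. If $d(x,x')=d(y,y')$, then the graph over the arc $[y,y']$ is the null segment. So all pairs in this neighbourhood are good.

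Suppose that $N_{t_1}$ contains a bad pair. Take the least $t$ such that $N_t$ contains a bad pair $(a,b)$. Then $t>0$. By Step 1, $\delta\ge0$ on $f(N_t)\times f(N_t)$. So $\delta(z_a,z_b)=0$.

We first show that $\mathrm{dev}\circ f$ is injective on $N_t$. Suppose $z_e=z_{e'}$ with $e\ne e'$ in $N_t$. Both $K_e$ and $K_{e'}$ contain $s_0$, so $f(e)=f(e')$. This point is not in $S$, by Proposition 6. Take $F=(\varphi,\dots)$ as in Lemma 1(c). The map $F\circ f$ is a chart at both $e$ and $e'$. So there are distinct points, near $e$ and $e'$ respectively, with the same value of $F\circ f$ and with $\varphi\circ f<t$. They form a good pair, so they have the same image by Lemma 1(a). Goodness then forces them to be equal, a contradiction.

Thus $[z_a,z_b]$ is a nonconstant null segment, and $\delta(\cdot,s_0)\ge0$ on it. By Lemma 5(b) with $B=f(N_t)$, it lifts to a path $\xi(r)$ in $D$ from $f(a)$ to $f(b)$. By convexity, $\varphi(\xi(r))\le t$. By (3), $\delta(\xi(r),\cdot)\ge0$ on $f(N_t)$.

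The set of $r$ with $\xi(r)\in f(N_t)$ is closed and nonempty. We show that it is open. Let $\xi(r)=f(e)$ with $e\in N_t$. Take $F$ as in Lemma 1, with first component $\varphi$ if $e\ne a_0$. For $r'$ near $r$ there is $e'$ near $e$ with $F(f(e'))=F(\xi(r'))$. Whether or not $e=a_0$, we get $\varphi(f(e'))\le t$, so $e'\in N_t$. Lemma 1(a) now gives $f(e')=\xi(r')$.

So the path lies in $f(N_t)$. Since $f$ embeds the compact set $N_t$, the pair $(a,b)$ is good, a contradiction. ∎

**Proposition 9.** *$D$ satisfies (GH2) and is time-convex.*

*Proof.* Let $\Sigma\subset f(N)$ be a causal sphere, with $s_0$ as in Proposition 6. Let $\Delta$ be a filling of $\Sigma$. Put $L=\bigcup_{\xi\in\Sigma}K_\xi$ and $c=\max_\Sigma\varphi_1$.

*The fillings lie in a fixed compact set.* By Lemmas 1(c) and 7(a), for every $R\ge0$ the function $\varphi_1+R\varphi_{\chi_L}$ attains its maximum over $\Delta$ on $\Sigma$. Hence $\varphi_1\le c$ and $\varphi_{\chi_L}=0$ on $\Delta$. So $K_\xi\subset L$ at the points of $\Delta$ off $S$, and by density at all points of $\Delta$. Now apply Lemma 7(b).

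*The map $y$ omits a fixed value $y_*$ on all fillings.* If $\kappa\ge0$, then $y$ omits $(0,\dots,0,-1)$ on all of $X$.

Let $\kappa=-1$. We claim that $\delta(\cdot,s_0)<2$ on $\Delta$. This holds on $\Sigma$ by Lemma 4(a). Suppose $\delta(z,s_0)=2$ at a point $(z,K)$ of $\Delta$. Then $Q(\nu_z(s_0))=0$, so $\nu_z(s_0)$ lies in a causal $q$-plane $\Pi$ and is orthogonal to it. Choose $s\in K$ with $\nu_z(s)\in\Pi$. By (1),
$$\delta(s,s_0)=2-\delta(z,s)>0.$$
But $s\in L$, so $s$ and $s_0$ lie in a common acausal set $K_\xi$ with $\xi\in\Sigma$. This contradiction proves the claim, by connectedness of the ball. After an isometry of $X$ we may write $\iota(s_0)=(0,-y_*)$. Then $y(z)=y_*$ would give $\delta(z,s_0)=1+|z_-|\ge2$.

*Compactness.* The map $y\circ\Delta$ takes values in $\mathbb S^q\setminus\{y_*\}\cong\mathbb R^q$. It is a local homeomorphism on the open ball, and it is injective on the boundary by Proposition 8. Let $O$ be the bounded component of $\mathbb R^q\setminus y(\Sigma)$.

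The degree of $y\circ\Delta$ is $\pm1$ over $O$ and $0$ over the other component. All its local degrees have the same sign. So points of $O$ have one preimage, and exterior points have none. By openness, no interior point maps to $y(\Sigma)$. Thus $y\circ\Delta$ is a homeomorphism onto $\overline O$, and we may parametrize every filling by $\overline O$.

The maps $x\circ\Delta:\overline O\to\mathbb S^p$ are then locally $1$-Lipschitz on $O$ and have fixed boundary values. Cutting a minimizing arc at its first and last points on $\partial O$ shows that they are equicontinuous. The fillings themselves are therefore equicontinuous, since they lie in a compact subset of $D$ and $\overline O$ is locally connected. The Arzelà–Ascoli theorem gives uniformly convergent subsequences. The limits are locally $1$-Lipschitz graphs over $O$, so they are fillings.

*Time-convexity.* Let $f:N\to D$ be inextendible, totally geodesic and timelike. By Propositions 6 and 8, $f(N)$ is a leaf, and $\mathrm{dev}\circ f$ embeds $N$ as an open subset of a timelike plane $P\ni\iota(s_0)$. By Lemma 5(b) with $B=f(N)$, this subset contains the segment between any two of its joined points.

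All pairs in $P$ are joined, except antipodal pairs when $\kappa=-1$. If the subset contained an antipodal pair, then by openness it would be all of $P$. It would then contain $-\iota(s_0)$, contradicting Lemma 4(a). So any two points of $N$ are joined by a unique geodesic. ∎

## 5. Proof of Theorem A

**(1)** Let $f:N\to D/\Gamma$ be inextendible and causal. It lifts to an inextendible causal map $\widetilde N\to D$, under which the preimage of $S$ is one point. This preimage is invariant under $\pi_1(N)$, so $\widetilde N=N$.

Hence $S/\Gamma$ is a Cauchy surface, and $N\cong\mathbb R^q$. Every inextendible causal map lifts to $D$. Therefore every causal sphere lifts to a causal sphere, and its fillings lift to fillings of that lift. Proposition 9 gives (GH2) and time-convexity.

**(2)** Let $S\subset\widetilde M$ be the preimage of $S_0$. It is a Cauchy surface. For $m\in\widetilde M$ and a causal $q$-plane $\Pi\subset T_m\widetilde M$, the leaf tangent to $\Pi$ meets $S$ at exactly one point $\sigma(m,\Pi)$. The map $\sigma$ is continuous, because a path in a leaf deforms to paths in nearby leaves, and leaves are transverse to $S$.

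Evaluating $\sigma$ on a continuous field of timelike $q$-planes gives a retraction $\widetilde M\to S$. So $S$ is connected and simply connected. We obtain a datum with $\Gamma=\pi_1(M)$ and $\iota=\mathrm{dev}|_S$.

The image of $\sigma(m,\cdot)$ is connected and lies in $\mathrm{Sh}(\mathrm{dev}\,m)$. Let $K(m)$ be the component containing it, and put
$$\widetilde\Phi(m)=(\mathrm{dev}\,m,K(m)),\qquad M'=\{m:\widetilde\Phi(m)\in D\}.$$
The set $M'$ contains $S$. Using isolating neighbourhoods and the continuity of $\sigma$, we see that $M'$ is open and that $\widetilde\Phi$ is continuous on it.

For $m\in M'$, Lemma 4(b) shows that $K(m)$ is exactly the image of $\sigma(m,\cdot)$. So if $m_n\in M'$ converge to $m$, the sets $K(m_n)$ stay in a compact set. By Lemma 3, a subsequence of $\widetilde\Phi(m_n)$ converges in $D$. By continuity of $\sigma$, its limit is $\widetilde\Phi(m)$. Thus $M'$ is closed, and $M'=\widetilde M$.

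The map $\widetilde\Phi$ commutes with the developing maps, is equivariant, and is the identity on $S$. It descends to the required map $\Phi$. Since $\Gamma$ acts freely on $D$, the map $\Phi$ is injective if and only if $\widetilde\Phi$ is.

Suppose that $\mathrm{dev}$ is injective on timelike leaves, and that $\widetilde\Phi(m)=\widetilde\Phi(m')=(z,K)$. Choose a timelike plane $P\ni z$. The leaves over $P$ through $m$ and $m'$ both contain the unique point of $K$ mapped into $P$. So these leaves coincide, and $m=m'$.

Conversely, suppose that $\widetilde\Phi$ is injective. It embeds each leaf in a leaf of $D$, on which $\mathrm{dev}$ is injective by Proposition 8. The assertion about time-convex $M$ is (L).

**(3)** Let $k:D/\Gamma\to M$ be such an embedding. By (2), the inclusion of $k(S/\Gamma)$ in $M$ is an isomorphism on $\pi_1$, so $M$ has the same datum. The map $\Phi\circ k$ lifts to a self-map of $D$ that commutes with $\mathrm{dev}$ and fixes $S$. It is therefore the identity. So the open set $k(D/\Gamma)$ is the fixed set of $k\circ\Phi$, which is closed. Hence $k$ is onto. ∎

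## 6. Complete data and the proof of Theorem B

**Proposition 10.** *Let $\kappa\le0$ and let $S$ be complete. Then $\iota$ is a proper embedding with acausal image, $S\cong\mathbb R^p$, and $\mathrm{dev}$ embeds $D$ in $X$.*

- *If $\kappa=-1$, the limit rays of $S$ form an achronal sphere $\Lambda$, and $D=\Omega(\Lambda)$. Every timelike plane meets $S$ exactly once.*
- *If $\kappa=0$, then $D$ is the interior of $\bigcap\{z:\langle z,n\rangle\le c\}$. Here $(n,c)$ runs over the finite limits of $(s_k,Q(s_k)/2)/|s_k|$ along divergent sequences in $S$. Each such $n$ is null.*

*Proof.* We start with the standard covering argument [Me]. For $\kappa=0$, project by $z_+$ to $\mathbb R^p$. For $\kappa=-1$, project by $x$ to the open hemisphere with its hyperbolic metric. On $S$ this projection does not decrease lengths, so it is a covering, hence a diffeomorphism.

So $S$ is the graph of a strictly distance-decreasing map, for the Euclidean and the spherical metrics respectively. In particular $S$ is acausal. For $\kappa=-1$, the map extends to the closed hemisphere, which gives $\Lambda$. Any timelike plane is a fibre of $x$ after an isometry, so it meets $S$ once.

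Let $(z,K)\in D$. By Lemma 4(b), every $s\in S$ joined to $z$ lies in a plane together with a point of $K$. Acausality gives $s\in K$. If $\kappa=-1$, it follows that $\delta(z,\cdot)$ omits the interval $(\max_K\delta(z,\cdot),2)$ on the connected set $S$, and so never reaches $2$. In both cases $K=\mathrm{Sh}(z)$, so $\mathrm{dev}$ is injective.

Let $\Omega$ be the claimed image, and put $c=0$ when $\kappa=-1$. Suppose $z_k\to z$ and $s_k$ diverges in $S$. After extraction, $s_k/|s_k|\to n$ and
$$\delta(z_k,s_k)/|s_k|\to\langle z,n\rangle-c .$$
In the flat case $c=+\infty$ is allowed here, while $c=-\infty$ is excluded by acausality. It follows that the open set $\mathrm{dev}(D)$ lies in $\Omega$. It also follows that the shadows of the points of a compact subset of $\Omega$ lie in a compact subset of $S$. By Lemma 3, $\mathrm{dev}(D)$ is closed in $\Omega$.

Finally, $\Omega$ is connected. For $\kappa=0$ it is convex. For $\kappa=-1$ it is the set of rays of the convex cone $\{w:\langle w,\Lambda\rangle<0\}$. Indeed, testing against $(e,h(e))$ with $w_+=|w_+|e$ shows that $Q<0$ on this cone. ∎

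For the rest of this section, $\kappa=-1$. Seppi, Smith and Toulisse prove that an achronal sphere $\Lambda$ with $\Omega(\Lambda)\ne\emptyset$ bounds a unique complete spacelike $p$-submanifold $S_\Lambda$ of zero mean curvature [SST, Theorem A].

Let $\rho$ be a GH-regular representation of $\Gamma$ preserving $\Lambda$. Then $\Gamma$ preserves $S_\Lambda$. The group $\mathrm{Isom}(X)$ acts properly on the bundle of spacelike tangent $p$-planes, so $\Gamma$ acts properly discontinuously on $S_\Lambda$. It acts freely because it is torsion-free. By Theorem A and Proposition 10, $\Omega(\Lambda)/\rho$ is a globally hyperbolic time-convex manifold with a complete Cauchy surface.

Now let $M$ be as in Theorem B, and regard $\mathrm{dev}$ as a map to $\mathbb S^p\times\mathbb S^q$. The next lemma is the only place where (GH2) and $p\ge q$ are used. Write $B^k_r$ for the closed ball of radius $r$ in $\mathbb R^k$.

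**Lemma 11.** *Let $\psi$ be a smooth embedding of a neighbourhood of $B_1^p\times B_2^q$ into $\mathbb S^p\times\mathbb S^q$. Assume that $d\psi(v,w)$ is timelike whenever $|v|\le3|w|$ and $w\ne0$. Suppose that a properly embedded timelike $q$-submanifold $T\subset\widetilde M$ contains a lift of $\psi|_{0\times B^q_2}$. Then the restriction of this lift to $0\times B_1^q$ extends to a lift of $\psi|_{B^p_1\times B^q_1}$ to $\widetilde M$.*

*Proof.* The immersion $T\to M$ is inextendible. Since $2(q-1)<p+q$, general position gives a $C^1$-small perturbation, compactly supported near the boundary of the disc, that embeds this boundary in $M$. The perturbed immersion is still timelike and inextendible.

We obtain a causal sphere $\Sigma\subset M$ and a filling whose lift develops to $\psi\circ k$. Here $k$ is $C^1$-close to $w\mapsto(0,w)$ on $B^q_2$, and equal to it on $B_1^q$.

Choose a smooth $\beta:B^q_2\to[0,1]$ with $|d\beta|\le2$ that equals $1$ on $B^q_1$ and vanishes near the boundary. For $|v|\le1$, the discs
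$$\Delta_v(w)=\psi\big(k(w)+(\beta(w)v,0)\big)$$
are timelike and have the same boundary.

Fix $v$. The set of $t_1\in[0,1]$ such that the homotopy $(\Delta_{tv})_{t\le t_1}$ lifts to $\widetilde M$ is open. Suppose the homotopy lifts for all $t<t_1$. The lifted discs project to fillings of $\Sigma$. By (GH2), these fillings converge uniformly after reparametrization, along some sequence $t_n\uparrow t_1$. Their lifts have a fixed boundary, so they stay in a compact subset of $\widetilde M$.

Thus the lift of each path $t\mapsto\Delta_{tv}(w)$ has an accumulation point as $t\to t_1$. Since $\mathrm{dev}$ is a local homeomorphism, the lift extends to $t_1$. So all these paths lift on $[0,1]$, and their endpoints depend continuously on $(v,w)$. For $w\in B^q_1$ we have $\Delta_v(w)=\psi(v,w)$, which gives the required lift. ∎

*Proof of Theorem B.* Lift $j$ to a map from the universal cover $S$ of $S_0$ to $\widetilde M$. By Proposition 10, we may identify $S$ with its images in $\widetilde M$ and in $X$. Let $\Lambda$ be its boundary.

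*Step 1: every timelike leaf meets $S$.* The space of pairs $(m,\Pi)$, with $\Pi\subset T_m\widetilde M$ a timelike $q$-plane, is connected. The pairs whose leaf meets $S$ form a nonempty set, which is open by transversality. We show that it is closed.

Let $(m_n,\Pi_n)\to(m,\Pi)$, and suppose that the corresponding leaves $T_n$ meet $S$ at points $s_n$. Let $P_n$ and $P$ be the corresponding planes. Then $P_n=g_nP$ for isometries $g_n\to\mathrm{id}$, and $s_n$ converges to the unique point $s$ of $P\cap S$.

By (L), the sets $g_n^{-1}\mathrm{dev}(T_n)\subset P$ are convex and have no antipodal pairs. For large $n$ they contain fixed neighbourhoods in $P$ of $\mathrm{dev}\,m$ and of $s$. So they contain a fixed smooth closed disc whose interior contains the segment $I=[\mathrm{dev}\,m,s]$.

A sufficiently thin tubular neighbourhood of this disc gives an embedding $\psi$ as in Lemma 11, with $I\subset\psi(0\times\operatorname{int}B^q_1)$. Apply the lemma to $g_n\psi$ and $T_n$. It gives a section of $\mathrm{dev}$ over $g_n\psi(B^p_1\times B^q_1)$, and for large $n$ this set contains a fixed neighbourhood of $I$.

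The section agrees with the local inverses of $\mathrm{dev}$ through $m$ and $s$ at the points $g_n\mathrm{dev}\,m$ and $g_ns$. It therefore agrees with them near the endpoints of $I$. So $I$ lifts to a path from $m$ to $s$, and the leaf of $(m,\Pi)$ meets $S$.

Each timelike plane $P$ meets $S$ only once, so $\mathrm{dev}^{-1}(P)$ is a single leaf. By (L), $\mathrm{dev}$ is injective. From now on we regard $\widetilde M$ as an open subset of $X$. It meets every timelike plane in a convex set, and it contains no antipodal pair.

*Step 2: $\widetilde M\subset\Omega(\Lambda)$.* Suppose not. Since $\widetilde M$ is open, some $z\in\widetilde M$ has positive product with a ray of $\Lambda$. Then $\delta(z,\cdot)$ is unbounded above on $S$. It also takes a value less than $2$ on $S$, by Step 1. So $\delta(z,s)=2$ for some $s\in S$. The vector $n=z+s$ is null and orthogonal to $z$. It is nonzero, since $\widetilde M$ has no antipodal pair.

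Let $w$ be a vector near $n$ with $Q(w)<0$. There is a vector $z'$ near $z$ that is orthogonal to $w$. Then $s'=w-z'$ is near $s$, and $z',s'$ span a negative definite $2$-plane. Their normalizations lie in $\widetilde M$. By convexity, so does the normalization of $w=z'+s'$.

The ray of $n$ defines a point $(x_*,y_*)$ of the boundary of $X$ in $\mathbb S^p\times\mathbb S^q$. We have shown that $\widetilde M$ contains all points of $X$ near $(x_*,y_*)$.

Take points $(x_k,y_*)\in X$ converging to it, and small product charts $\psi_k$ of one fixed size centred at these points, as in Lemma 11. Apply the lemma with $T$ the component of $(\{x_k\}\times\mathbb S^q)\cap\widetilde M$ containing $(x_k,y_*)$. For large $k$ it gives $(x_*,y_*)\in X$, a contradiction.

*Step 3: $\widetilde M$ is star-shaped in $D=\Omega(\Lambda)$.* Let $z\in\widetilde M$ and $s\in\mathrm{Sh}(z)$. If $[z,s]$ is timelike, it lies in $\widetilde M$ by Step 1. If it is null, each of its interior points lies on a timelike segment with endpoints near $z$ and $s$, and so belongs to $\widetilde M$.

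By Proposition 6, $S$ is a Cauchy surface of $\widetilde M$. Also $\widetilde M$ deformation retracts onto $S\cong\mathbb R^p$. So $M$ is aspherical, and $\pi_1(M)$ is torsion-free.

*Step 4: the holonomy.* The group $\pi_1(M)$ acts through $\rho$, freely and properly discontinuously, on the open set $\widetilde M\subset X$. So $\rho$ is faithful and discrete.

For $\gamma\in\pi_1(M)$ we have $\rho(\gamma)S\subset\Omega(\Lambda)$, and hence $\langle\rho(\gamma)\Lambda,\Lambda\rangle\le0$. Write these two achronal spheres as the graphs of $h'$ and $h$. Then $1-h'(e)\cdot h(e)\le0$ for all $e$, so $h'=h$. Thus $\rho$ is GH-regular, and $M$ is an open subset of $\Omega(\Lambda)/\rho$.

*Step 5: maximality.* We saw that each $\Omega(\Lambda)/\rho$ belongs to the class under consideration. By Step 4, every maximal element is of this form.

Conversely, let $k:\Omega(\Lambda)/\rho\to M$ be an isometric embedding, with $M$ in the class. Normalize the developing map of $M$ so that the lift of $k$ develops to the identity of $\Omega(\Lambda)$. Steps 1 and 2, applied to $S_\Lambda$, give $\Omega(\Lambda)\subset\widetilde M\subset\Omega(\Lambda)$. So $k$ is onto. ∎

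**Remarks.** Theorem B fails without (GH2). For $e\in X$, the half-space $\{z\in X:\langle z,e\rangle<0\}$ meets each timelike plane in an open hemisphere, so it is time-convex. It contains complete totally geodesic spacelike $p$-submanifolds with different boundaries. By the argument of Step 4, it lies in no $\Omega(\Lambda)$.

The flat analogue also fails. The hyperboloid in $\mathbb R^{p,1}\subset\mathbb R^{p,q}$ is complete and spacelike, but it misses the causal $q$-plane spanned by a null vector of $\mathbb R^{p,1}$ and $(\mathbb R^{p,1})^\perp$.

## 7. Proof of Theorem C

In $\mathbb R^{p,q}$ write $z_+=(x_1,\dots,x_p)$ and $z_-=(w,t)\in\mathbb R^{q-1}\times\mathbb R$. Let
$$W=\{x_1>2|w|\}.$$
This is an open convex cone. An inextendible totally geodesic timelike immersion covers a convex slice of $W$, so $W$ is time-convex.

**$W$ satisfies (GH1).** Put $\theta=w/x_1$, so that $|\theta|<1/2$. A causal vector with $dt=0$ satisfies
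$$|dz_+|\le|dw|\le\tfrac12|dz_+|+x_1|d\theta|,$$
and hence
$$|dz_+|\le|dw|\le2x_1|d\theta|.\tag6$$
In particular the fibres of $(\theta,t)$ are spacelike.

Let $f:N\to W$ be inextendible and causal. By Lemma 1, $(\theta,t)\circ f$ is a local homeomorphism. Consider a partial lift to $N$ of a compact segment in $\{|\theta|<1/2\}$ on which $t$ is constant. By (6), $\log x_1$ is bounded along it and its image has finite length. So its image converges in $W$. By inextendibility, all such segments lift completely.

Lifting radial segments gives a homeomorphism
$$N\cong\{|\theta|<1/2\}\times N',\qquad N'=\{\theta\circ f=0\}.$$
The set $N'$ is a connected $1$-manifold on which $t$ is a local homeomorphism. So $t$ embeds $N'$ as an open interval, and $N\cong\mathbb R^q$.

**$W$ satisfies (GH2).** First, $z_-\circ f$ is injective. Indeed, two points with the same $(w,t)$ lie on the same lifted radial segment. Along that segment, $w$ moves locally injectively in a ray, and hence injectively. So $z_-$ is injective on every causal sphere $\Sigma$.

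By Lemma 1(c), a linear function with timelike gradient attains its maximum over a filling on $\Sigma$. These functions include a basis of the dual space together with its negatives. They also include $2e\cdot w-x_1$ for every unit vector $e\in\mathbb R^{q-1}$. Hence all fillings of $\Sigma$ lie in a fixed compact subset of $W$. The paragraph "Compactness" in the proof of Proposition 9 now applies, with $(z_+,z_-)$ in place of $(x,y)$.

**$W$ has no Cauchy surface.** For $h\in\mathbb R$ and small $\varepsilon>0$, consider the graph
$$z_+=\big(\varepsilon^2-|w|^2-(t-h)^2,\,0,\dots,0\big).$$
It meets $W$ over the convex set $\{2|w|+|w|^2+(t-h)^2<\varepsilon^2\}$, where its slope is less than $2\varepsilon$. The intersection is therefore a connected timelike $q$-submanifold that is closed in $W$, and so inextendible. It lies within distance $2\varepsilon$ of the point $e_h$ given by $z_+=0$ and $z_-=(0,h)$.

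A Cauchy surface would therefore contain points arbitrarily close to $e_0$ and points arbitrarily close to $e_1$. Two such points differ by a timelike vector, so they lie in a common timelike affine $q$-plane. This plane meets $W$ in a convex set, whose inclusion is an inextendible causal map meeting the Cauchy surface twice. This is a contradiction. ∎

## References

- [Ba] T. Barbot, *Globally hyperbolic flat space-times*, J. Geom. Phys. 53 (2005), 123–165.
- [Bo] F. Bonsante, *Flat spacetimes with compact hyperbolic Cauchy surfaces*, J. Differential Geom. 69 (2005), 441–521.
- [Br] M. Brown, *The monotone union of open $n$-cells is an open $n$-cell*, Proc. Amer. Math. Soc. 12 (1961), 812–814.
- [BILY] R. Budic, J. Isenberg, L. Lindblom, P. Yasskin, *On the determination of Cauchy surfaces from intrinsic properties*, Comm. Math. Phys. 61 (1978), 87–95.
- [CG] Y. Choquet-Bruhat, R. Geroch, *Global aspects of the Cauchy problem in general relativity*, Comm. Math. Phys. 14 (1969), 329–335.
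- [Ge] R. Geroch, *Domain of dependence*, J. Math. Phys. 11 (1970), 437–449.
- [Me] G. Mess, *Lorentz spacetimes of constant curvature*, Geom. Dedicata 126 (2007), 3–45.
- [RS] C. Rossi Salvemini, *Maximal extension of conformally flat globally hyperbolic space-times*, arXiv:1306.3753.
- [Sc] K. Scannell, *Flat conformal structures and the classification of de Sitter manifolds*, Comm. Anal. Geom. 7 (1999), 325–345.
- [SST] A. Seppi, G. Smith, J. Toulisse, *On complete maximal submanifolds in pseudo-hyperbolic space*, arXiv:2305.15103.
- [Sm] R. Smaï, *Enveloping space of a globally hyperbolic conformally flat spacetime*, arXiv:2311.17802.
- [T] R. Troubat, *Global hyperbolicity in higher signature*, arXiv:2411.19519.
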